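# Single-exponential algorithms for highly connected subgraphs parameterized by treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cheapest *connected* subgraph can be found in time single-exponential in the treewidth $\mathrm{tw}$. We show that this remains true when the subgraph has to survive the failure of any fixed number of vertices. Let $c\ge 2$.

- In a graph or digraph, a minimum-weight $c$-vertex-connected subgraph containing a given set of vertices can be found in randomized time $2^{O(c^2\mathrm{tw})}n^{O(1)}$. This includes the minimum $c$-vertex-connected spanning subgraph problem. To our knowledge, no single-exponential algorithm was known for any $c\geq 2$.
- In an undirected graph, a minimum-weight subgraph that $c$-edge-connects a given set of terminals can be found in deterministic time $2^{O(c\cdot\mathrm{tw})}n^{O(1)}$.

Under the Primal Pathwidth SETH, the base in the first result has to grow with $c$. Under the same hypothesis, the directed analogue of the second result fails already for $c=2$.

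The algorithms use the matrix rank method. We express $c$-vertex-connectivity by a single determinant, to which each edge contributes only at its own ends. This gives a low-rank matrix with the same support as the compatibility matrix of the problem.

## 1 Introduction

A dynamic program on a tree decomposition has to remember enough about a partial solution to tell which completions it admits. For connectivity, the obvious record is a partition of the current bag, which gives $\mathrm{tw}^{O(\mathrm{tw})}$ states. Cut&Count [8] and the rank based approach [5, 11] showed that $2^{O(\mathrm{tw})}$ states suffice, and they now cover a long list of connectivity problems.

Network design usually asks for more than connectivity. A graph is *$c$-connected* if it has more than $c$ vertices and stays connected whenever fewer than $c$ vertices are deleted. For digraphs, "connected" means strongly connected. Finding a cheapest $c$-connected spanning subgraph is a basic problem of the area, and for $c=2$ it contains Hamiltonian Cycle. Is it solvable in single-exponential time?

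There are reasons for doubt. Connectivity is certified by one spanning tree, whereas $c$-connectivity demands connectivity after each of about $n^{c-1}$ deletions. For edge deletions these demands can be merged into a packing of $c$ arborescences, but vertex deletions have no such packing theorem in general digraphs. Moreover, several problems that constrain the blocks of a graph are known to resist the single-exponential techniques [4].

### 1.1 Our results

We answer the question positively for every fixed $c$, in graphs and in digraphs. The treewidth of a digraph is that of its underlying graph, and $n^{O(1)}$ stands for a polynomial in the input size.

**Vertex connectivity.** In the problem $c$-Connected Subgraph we are given a simple graph or digraph $G$, rational weights on its vertices and edges, and a set $T$ of *terminals*. We seek a minimum-weight $c$-connected subgraph that contains $T$. Taking $T=V(G)$ gives the spanning problem. Giving some edges weight zero gives connectivity augmentation.

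**Theorem 1.** *There is a randomized algorithm that, given $c\ge2$, solves $c$-Connected Subgraph in time $2^{O(c^2\mathrm{tw})}n^{O(1)}$. Any subgraph it returns is feasible. If a feasible subgraph exists, it returns an optimal one with probability at least $2/3$.*

Graphs that exclude a fixed minor have treewidth $O(\sqrt n)$ [2]. On these graphs we therefore obtain time $2^{O(\sqrt n)}$ for every fixed $c$. For small weights, the method also gives polynomial space and explicit bases.

**Theorem 2.** *Suppose that all weights are integers between $0$ and $W$. There are randomized algorithms, correct with probability at least $2/3$, that compute the following.*

- *The optimum of $c$-Connected Subgraph, in time $2^{O(c^2\mathrm{td})}(nW)^{O(1)}$ and space $(nW)^{O(1)}$, given an elimination forest of depth $\mathrm{td}$.*
- *The minimum weight of a $2$-connected spanning subgraph of an undirected graph, in time $16^{k}(nW)^{O(1)}$, given a tree decomposition of width $k$.*

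Our starting point is the work of Groenland, Mannens, Nederlof and Szilágyi [13] on counting colorings and connected edge sets. They show that the cost of crossing a separator is governed by the rank of a *compatibility matrix* over a suitable field. This matrix records which partial solutions on the two sides combine. Low rank lets them replace a table by a smaller representative, and working modulo a prime makes unwanted terms cancel.

Their basic matrix also appears in our problem. Take $c=2$ and a vertex with two neighbors, each of which can be reached only through one of $q$ possible bottleneck vertices. The two bottlenecks must differ, so we meet the $q\times q$ matrix with zeros on the diagonal and ones elsewhere. It has rank at least $q-1$ over every field. However, the matrix with entries $x_i-x_j$ has the same support and rank $2$, as Jansen and Nederlof observed for coloring [16].

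Accordingly, we attach a generic vector of length $c$ to every vertex. From these vectors we build one determinant that vanishes as soon as there is a bottleneck anywhere.

**Edge connectivity.** The same dynamic program handles edge connectivity without randomness. In undirected graphs, the requirement may vary from vertex to vertex.

**Theorem 3.** *The following can be found deterministically in time $2^{O(c\cdot\mathrm{tw})}n^{O(1)}$.*

- *Given an edge-weighted multigraph and $\rho:V\to\{0,\dots,c\}$, a minimum-weight edge set that contains $\min(\rho(u),\rho(v))$ edge-disjoint $u$–$v$ paths for all $u\neq v$.*
- *Given an arc-weighted digraph, a minimum-weight $c$-arc-connected spanning subdigraph.*

**Lower bounds.** In Directed Steiner 2-Connectivity we seek a minimum-weight arc set that contains two disjoint paths from each terminal to each other terminal. Non-terminals may be used without being well connected themselves.

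The *Primal Pathwidth SETH* (pw-SETH) of Lampis [20] states that, for every $\varepsilon>0$, 3-SAT has no $(2-\varepsilon)^{\mathrm{pw}}n^{O(1)}$ time algorithm. Here $\mathrm{pw}$ is the width of a given path decomposition of the primal graph. For randomized algorithms, the hypothesis is read in its randomized form.

**Theorem 4.** *Assume pw-SETH.*

- *There is no constant $C$ for which Directed Steiner 2-Connectivity can be solved in time $C^{\mathrm{pw}}n^{O(1)}$. This holds both for arc-disjoint and for internally vertex-disjoint paths.*
- *For $c\ge4$ and $1\le C<\sqrt{c-1}$, undirected $c$-Connected Subgraph cannot be solved in time $C^{\mathrm{pw}}n^{O(1)}$.*

We do not use ETH or SETH, since subexponential algorithms for $k$-SAT have recently been announced (see [17] for references).

**Organization.** Section 2 fixes notation and proves the determinant criterion. Section 3 contains the dynamic program and the proofs of Theorems 1 and 3. Section 4 proves Theorem 4, and Section 5 lists what remains open. Theorem 2 is proved in the appendix.

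### 1.2 Related work

**Higher connectivity.** The closest earlier results concern edge connectivity and strong connectivity. Chalermsook et al. [6] solve the problem of $c$-edge-connecting a set of terminals in time $2^{O(c^4\mathrm{tw}\log(c\cdot\mathrm{tw}))}n$. Theorem 3 removes the logarithm from the exponent. Agrawal, Misra, Panolan and Saurabh [1] find minimum $c$-edge-connected spanning subgraphs in time $2^{O(cn)}$, by combining arborescence packings with representative sets. Our proof of Theorem 3 follows their approach. Jabal Ameli, Koana, Nederlof and Wang [15] solve Strongly Connected Steiner Subgraph in time $17^{\mathrm{tw}}n^{O(1)}$. Polynomial-space algorithms for ordinary connectivity problems parameterized by treedepth appear in [14, 19].

**Methods.** Frank [12] showed that rooted vertex connectivity in digraphs is a matroid intersection problem. Our determinant is a linear-algebraic form of this fact. Related matrices occur in scene analysis [23] and in coding theory [9].

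Linial, Lovász and Wigderson [21] and Cheung, Lau and Leung [7] test connectivity by computing vectors from the whole graph and then checking a rank condition at every vertex. We use such a network coding argument inside the proof of Lemma 6. For dynamic programming, however, it is essential that the vectors are fixed before the subgraph is chosen, and that a single determinant replaces the $n$ rank conditions.

Keeping a minimum-weight basis of partial solutions is due to [5, 11].

## 2 Preliminaries

### 2.1 Notation and standard definitions

We write $[d]=\{1,\dots,d\}$. Graphs have no loops. An arc *enters* a set $B$ if its head lies in $B$ and its tail does not. When we speak of the arcs of an undirected graph, each edge counts as two opposite arcs. The *reverse* of a digraph is obtained by reversing all arcs.

A tree decomposition of width at most $2\,\mathrm{tw}+1$ can be computed in time $2^{O(\mathrm{tw})}n$ [18]. In polynomial time it can be made *nice* without increasing its width [8]. This means that it is rooted, the root and the leaves have empty bags, and every non-leaf node is of one of four types: it introduces a vertex, introduces an edge, forgets a vertex, or joins two children with the same bag. Every edge is introduced exactly once.

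We use the Schwartz–Zippel lemma: a nonzero polynomial of degree $D$ vanishes at a uniformly random point over a finite field $\mathbb F$ with probability at most $D/|\mathbb F|$.

### 2.2 The supply matrix and its rank

**Definition 5.** A *network* consists of a digraph, a set $U$ of its vertices, and a *label* $\ell(a)$ for each arc $a$ with head in $U$. If the tail of $a$ is a vertex $u\in U$, then $\ell(a)=u$. Otherwise $\ell(a)$ belongs to a set $X$ of *sources* that is disjoint from $U$. The network is *$c$-supplied* if, for every nonempty $B\subseteq U$, the arcs entering $B$ carry at least $c$ distinct labels.

For each $\lambda\in U\cup X$ and each arc $a$, let $x_\lambda$ and $g_a$ be column vectors of $c$ new indeterminates. We work with matrices indexed by $U\times[c]$, viewed as arrays of $c\times c$ blocks.

For an arc $a$ from $u$ to $v\in U$, the matrix $M_a$ has the block $g_ax_{\ell(a)}^\top$ in position $(v,v)$. If $u\in U$, it also has the block $-g_ax_u^\top$ in position $(v,u)$. All other entries are zero. The *supply matrix* of the network is $M=\sum_aM_a$.

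Write $\delta(v)$ for the set of arcs with head $v$. For a vector $p=(p_v)_{v\in U}$ we then have

$$
(Mp)_v=\sum_{a\in\delta(v)}g_a\bigl(x_{\ell(a)}^\top p_v-s_{\ell(a)}\bigr),\tag{1}
$$

where $s_u=x_u^\top p_u$ for $u\in U$ and $s_\lambda=0$ for $\lambda\in X$.

**Lemma 6.** *Over any field, $\det M$ is a nonzero polynomial if and only if the network is $c$-supplied.*

*Proof.* Suppose first that the arcs entering some nonempty $B\subseteq U$ carry a set $\Lambda$ of fewer than $c$ labels. Note that $\Lambda\cap B=\emptyset$. Let $K$ be the field of rational functions in all indeterminates.

For $v\in B$, the right-hand side of (1) depends only on $(p_u)_{u\in B}$ and $(s_\lambda)_{\lambda\in\Lambda}$. Regarding these as free variables gives a linear map
$$\Psi:(K^c)^B\times K^\Lambda\to(K^c)^B,$$
and the $c|B|$ rows of $M$ belonging to $B$ factor through $\Psi$.

For any $z\in K^c$, set $p_u=z$ for all $u\in B$ and $s_\lambda=x_\lambda^\top z$ for all $\lambda\in\Lambda$. Every bracket in (1) then vanishes, so $\ker\Psi$ has dimension at least $c$. Hence
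$$\operatorname{rank}\Psi\le c|B|+|\Lambda|-c<c|B|.$$
The rows belonging to $B$ are therefore dependent, and $\det M=0$.

Now suppose that the network is $c$-supplied. We find a substitution for the vectors $x_u$, $u\in U$, that makes $M$ nonsingular.

- **Disjoint paths.** Form a digraph on $U\cup X$ by moving the tail of each labelled arc $a$ to $\ell(a)$. We claim that each $v\in U$ is the end of $c$ paths that start in $X$ and pairwise meet only in $v$. Otherwise Menger's theorem gives a set $S\not\ni v$ with $|S|<c$ that meets all paths from $X$ to $v$. The vertices that still reach $v$ after deleting $S$ form a nonempty subset of $U$. All arcs entering this subset have labels in $S$, a contradiction.

- **The substitution.** Put $y_\lambda=x_\lambda$ for $\lambda\in X$, and consider the linear system
$$
y_v=\sum_{a\in\delta(v)}g_a[1]\,y_{\ell(a)}\qquad(v\in U).\tag{2}
$$
Its coefficient matrix has the form $I-\Gamma$, where the entries of $\Gamma$ are linear forms in the $g_a[1]$. Thus $\det(I-\Gamma)$ has constant term $1$. The system therefore has a unique solution, whose entries are rational functions with denominator $\det(I-\Gamma)$. Define the $c\times c$ matrices
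$$W_v=\sum_{a\in\delta(v)}g_a\,y_{\ell(a)}^\top .$$
By (2), the first row of $W_v$ is $y_v^\top$.

- **Each $W_v$ is nonsingular.** Take paths $P_1,\dots,P_c$ to $v$ as above, and let $e_1,\dots,e_c$ be the unit vectors. Give the source of $P_j$ the vector $e_j$. Set $g_a=e_j$ on the last arc of $P_j$ and $g_a=e_1$ on its other arcs. Set all remaining $g_a$ and all remaining source vectors to zero. The union of the paths is acyclic, so $\det(I-\Gamma)$ specializes to $1$ and the $y_u$ are defined at this point. By (2), $y_u=e_j$ for every vertex $u\ne v$ of $P_j$. Hence $W_v$ specializes to $\sum_je_je_j^\top=I$.

- **The kernel is trivial.** Substitute $x_u=y_u$ for all $u\in U$, and suppose that $Mp=0$. By (1),
$$W_vp_v=\sum_{a\in\delta(v)}g_as_{\ell(a)}\qquad(v\in U).$$
The first coordinate of this equation reads $s_v=\sum_{a\in\delta(v)}g_a[1]s_{\ell(a)}$. Since $s$ vanishes on $X$ and $I-\Gamma$ is nonsingular, we get $s=0$. Thus $W_vp_v=0$ for every $v$, and so $p=0$.

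Therefore $\det M$ is not the zero polynomial. ∎

For a digraph $H$ and $r\in V(H)$, the *network of $H$ at $r$* has $U=V(H)\setminus\{r\}$ and gives each arc leaving $r$ a source label of its own.

**Lemma 7.** *Let $c\ge2$, let $H$ be a digraph without parallel arcs, and let $R$ be a set of $c$ of its vertices. Then $H$ is $c$-connected if and only if, for every $r\in R$, the networks of $H$ and of its reverse at $r$ are $c$-supplied.*

*Proof.* Suppose that all these networks are $c$-supplied. Taking $B$ to be a single vertex shows that some vertex has at least $c$ in-neighbors, so $|V(H)|>c$.

Let $|S|<c$ and choose $r\in R\setminus S$. Let $B$ be the set of vertices of $H-S$ that cannot be reached from $r$ in $H-S$. Every arc entering $B$ has its tail, and hence its label, in $S$. So $B$ is empty. The same argument for the reverse shows that every vertex of $H-S$ reaches $r$. Thus $H-S$ is strongly connected.

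Conversely, let $H$ be $c$-connected. Suppose that a nonempty $B\subseteq V(H)\setminus\{r\}$ is entered by fewer than $c$ labels. Let $S_0$ be the set of tails other than $r$ of arcs entering $B$, and let $B_0$ be the set of out-neighbors of $r$ in $B$. Then $|S_0|+|B_0|<c$.

If $B\ne B_0$, deleting $S_0\cup B_0$ separates $B\setminus B_0$ from $r$. If $B=B_0$, a vertex of $B$ has at most $|S_0|+(|B|-1)+1<c$ in-neighbors. Both cases contradict $c$-connectivity. The reverse of $H$ is $c$-connected too, so the same argument applies to it. ∎

An undirected graph is $c$-connected exactly when the digraph of its arcs is. Lemma 7 therefore covers both settings.

## 3 Algorithm for $c$-connected subgraphs

We first solve a general problem about determinants of sums of local matrices. Theorems 1 and 3 then follow by choosing the matrices.

### 3.1 Definitions and overview

**Definition 8.** A *matrix instance* consists of a multigraph $G=(V,E)$, an integer $d\geq1$, a finite field $\mathbb F$ of characteristic $2$, and the following data.

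- Every vertex and every edge has its own list of *options*.
- Each option $o$ has a weight $w(o)$ and a matrix $M_o$ over $\mathbb F$ indexed by $V\times[d]$. For an option of a vertex $v$, the nonzero entries lie in rows and columns belonging to $v$. For an option of an edge $uv$, they lie in rows and columns belonging to $u$ or $v$.
- Every edge $uv$ has a list of *allowed* triples of options for $u$, $uv$ and $v$.

A *selection* $\sigma$ picks one option for every vertex and edge, so that all resulting triples are allowed. Its weight is $\sum_{o\in\sigma}w(o)$. It is *nonsingular* if $M_\sigma=\sum_{o\in\sigma}M_o$ has nonzero determinant.

**Theorem 9.** *Consider a matrix instance with at most $s$ options per vertex, given with a tree decomposition of width $k\ge1$. A minimum-weight nonsingular selection, if one exists, can be found deterministically in time $(s4^d)^{O(k)}n^{O(1)}$.*

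To bound the relevant rank, we write the determinant as a sum over colorings. A *color* is a pair of subsets of $[d]$, so there are $4^d$ colors. A coloring $\alpha$ of $V$ specifies a set of rows $I(\alpha)\subseteq V\times[d]$ and a set of columns $J(\alpha)\subseteq V\times[d]$.

Let $N=d|V|$ and $A=\mathbb F[\tau]/(\tau^{N+1})$. For an option $o$, put
$$h_o(\alpha)=\prod_{i\in I(\alpha),\ j\in J(\alpha)}\bigl(1+\tau M_o[i,j]\bigr)\in A .$$
If $o$ is an option of a vertex, this depends only on the color of that vertex. If $o$ is an option of an edge, it depends only on the colors of its ends.

The next identity is a variant of Ryser's formula [22]. We write $[\tau^N]$ for the coefficient of $\tau^N$.

**Lemma 10.** *For every selection $\sigma$,*
$$\det M_\sigma=[\tau^N]\sum_\alpha\prod_{o\in\sigma}h_o(\alpha).$$

*Proof.* A term of degree $N$ in the expansion corresponds to a set of $N$ triples $(o,i,j)$. Suppose that these triples leave $a$ rows and $b$ columns unused. Then the term occurs for exactly $2^{a+b}$ colorings, so it cancels unless $a=b=0$. The surviving terms use every row and every column once. Their sum is the permanent of $M_\sigma$, which equals its determinant in characteristic $2$. ∎

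Fix a nice tree decomposition. For a node $x$, let $B_x$ be its bag. Let $V_x$ and $E_x$ be the vertices and edges introduced in its subtree.

A *partial selection* $\sigma$ at $x$ is a selection for the graph $(V_x,E_x)$. Its *trace* is its restriction to $B_x$. Let $\sigma^\circ$ consist of its options for $E_x$ and $V_x\setminus B_x$, and set $w(\sigma)=\sum_{o\in\sigma^\circ}w(o)$. The *table* of $\sigma$ assigns to each coloring $\beta$ of $B_x$ the value
$$T_\sigma[\beta]=\sum_{\substack{\alpha\text{ coloring of }V_x\\ \alpha|_{B_x}=\beta}}\ \prod_{o\in\sigma^\circ}h_o(\alpha)\in A .$$

Tables lie in an $\mathbb F$-vector space of dimension at most
$$\Delta=(N+1)\,4^{d(k+1)}.$$
By Lemma 10, once the trace and the options outside $(V_x,E_x)$ are fixed, the determinant is a linear function of the table. Thus the matrix of determinants, indexed by partial selections and their completions, has rank at most $\Delta$ for each trace.

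### 3.2 Computing a reduced representative

**Definition 11.** Let $\mathcal P'\subseteq\mathcal P$ be families of partial selections at the same node and with the same trace. We say that $\mathcal P'$ *represents* $\mathcal P$ if, for every $\sigma\in\mathcal P$, the table $T_\sigma$ is an $\mathbb F$-linear combination of tables $T_{\sigma'}$ with $\sigma'\in\mathcal P'$ and $w(\sigma')\le w(\sigma)$.

This relation is transitive.

**Lemma 12.** *Given $\mathcal P$ with its tables and weights, a representing subfamily of size at most $\Delta$ can be computed in time $|\mathcal P|\,\Delta^{O(1)}n^{O(1)}$.*

*Proof.* Scan $\mathcal P$ in order of nondecreasing weight. Keep a member exactly when its table is outside the span of the tables kept so far, which can be tested by Gaussian elimination. The kept tables are independent, so there are at most $\Delta$ of them. Each discarded table is a combination of kept tables of no larger weight. ∎

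### 3.3 Computing a representative from those of the children

**Lemma 13.** *Suppose that for each child of $x$ and each trace we have a family of size at most $\Delta$, with its tables, that represents all partial selections with that trace. Then we can compute such families for $x$ in time $s^{k+1}\Delta^{O(1)}n^{O(1)}$.*

*Proof.* Every partial selection $\sigma$ at $x$ arises in one of the following ways. The formulas follow from the definition of the tables.

- **Introducing a vertex.** Add an option for the new vertex to a partial selection $\sigma'$ at the child. Then $T_\sigma[\beta]=T_{\sigma'}[\beta']$, where $\beta'$ is the restriction of $\beta$ to the child's bag. The weight is unchanged.
- **Introducing an edge.** Add to $\sigma'$ an option $o$ that is allowed by its trace. Then $T_\sigma[\beta]=h_o(\beta)T_{\sigma'}[\beta]$, and the weight increases by $w(o)$.
- **Forgetting a vertex $v$.** Here $\sigma=\sigma'$, and the trace at the child specifies an option $o$ for $v$. Then $T_\sigma[\beta]=\sum_{\beta'}h_o(\beta')T_{\sigma'}[\beta']$, summed over the extensions $\beta'$ of $\beta$ to $v$. The weight increases by $w(o)$.
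- **Joining.** Take the union of partial selections $\sigma'$ and $\sigma''$ at the two children that have the same trace. Then $T_\sigma[\beta]=T_{\sigma'}[\beta]\,T_{\sigma''}[\beta]$, and the weights add.

Apply these operations in all possible ways to the given families, and call the results *candidates*.

Fix the traces and the new option, if there is one. In the first three cases the new table is a fixed linear function of the old one, and the weight changes by a fixed amount. In the last case the table is bilinear in the two old tables, and the weight is additive. Substituting the linear combinations from Definition 11 therefore expresses every $T_\sigma$ through candidates with the same trace and no larger weight.

There are at most $s^{k+1}$ traces, each with at most $\Delta^2n^{O(1)}$ candidates. Apply Lemma 12 to each trace. ∎

### 3.4 Analysis of the final algorithm

*Proof of Theorem 9.* At a leaf, keep the empty partial selection, whose table is $1$. Apply Lemma 13 from the leaves upwards.

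At the root, a table is a single element of $A$. By Lemma 10, its coefficient of $\tau^N$ is the determinant. If $\sigma$ is nonsingular, its table is a combination of kept tables of no larger weight, and one of these must have a nonzero coefficient of $\tau^N$. We return the lightest kept selection with this property. The running time follows from Lemma 13. ∎

*Proof of Theorem 1.* Compute a tree decomposition of width $k\le2\,\mathrm{tw}+1$. The underlying graph of a $c$-connected subgraph has minimum degree at least $c$, and hence treewidth at least $c$. So some bag contains more than $c$ of its vertices.

We try every $c$-subset $R$ of every bag, which gives at most $2^{k+1}n^{O(1)}$ choices. For each $R$ we build a matrix instance with $d=2c^2$. Split $[d]$ into $2c$ groups of size $c$. For each $r\in R$, one group corresponds to the network of $G$ at $r$, and one to the network of the reverse of $G$ at $r$.

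- A vertex is *present* or *absent*, and the vertices of $T\cup R$ must be present. An absent vertex contributes the identity matrix on its $d$ indices. A present vertex contributes zero, except that $r\in R$ contributes the identity on its indices in its own two groups.
- An edge is *present* or *absent*, and it may be present only if both its ends are. An absent edge contributes zero. In each group, a present edge contributes the matrices $M_a$ of its arcs in the corresponding network. Arcs into the root of that network contribute nothing.

Present vertices and edges have their given weights, and absent ones have weight zero.

Selections correspond to subgraphs $H$ that contain $T\cup R$. Before any values are substituted, $\det M_\sigma$ is the product of the determinants of the $2c$ supply matrices of $H$. By Lemmas 6 and 7, this polynomial is nonzero exactly when $H$ is $c$-connected. Its degree is at most $2d|V|$.

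Choose a field of characteristic $2$ with between $6d|V|$ and $12d|V|$ elements. Substitute independent random elements for all indeterminates and run Theorem 9. Return the lightest subgraph found over all $R$.

A zero polynomial stays zero, so every returned subgraph is feasible. Fix an optimal subgraph and a tried set $R$ contained in it. By the Schwartz–Zippel lemma, its selection is nonsingular with probability at least $2/3$. In that event the output is optimal. Since $s=2$, the total time is $2^{O(c^2k)}n^{O(1)}$. ∎

### 3.5 Edge connectivity

For Theorem 3 we use two packing theorems. An *$r$-arborescence* is a tree containing $r$ whose arcs are directed away from $r$. Let $\lambda(r,v)$ be the maximum number of arc-disjoint paths from $r$ to $v$.

**Theorem 14.** *Let $D$ be a digraph, possibly with parallel arcs, and let $r\in V(D)$.*

- (Edmonds [10]) *If $\lambda(r,v)\ge c$ for all $v\neq r$, then $D$ has $c$ arc-disjoint spanning $r$-arborescences.*
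- (Bang-Jensen, Frank and Jackson [3]) *If every vertex has equal in-degree and out-degree, then $D$ has $c$ arc-disjoint $r$-arborescences such that each $v\ne r$ lies in at least $\min(c,\lambda(r,v))$ of them.*

*Proof of Theorem 3.* For the first item, choose $r$ with $\rho(r)$ maximum. By Menger's theorem, an edge set is feasible exactly when it contains $\rho(v)$ edge-disjoint $r$–$v$ paths for every $v\ne r$. We build a matrix instance over $\mathbb F_2$ with $d=c$, and call the elements of $[c]$ *layers*.

- An option of $v\ne r$ is a set $L_v\subseteq[c]$ with $|L_v|\ge\rho(v)$. It has weight zero and contributes a diagonal $1$ at $(v,i)$ for each $i\notin L_v$. The root has $L_r=[c]$ and contributes the identity on all its indices.
- An edge $uv$ is either unused, with weight zero, or used, with its given weight. A used edge places each of its two arcs in at most one layer of $L_u\cap L_v$. Arcs into $r$ are placed in no layer. An arc from $u$ to $v$ in layer $i$ contributes to row $(v,i)$ the entry $1$ in column $(v,i)$ and the entry $-1$ in column $(u,i)$.

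Given a feasible edge set, apply the second item of Theorem 14 to its arcs and let the arborescences be the layers. After reordering the indices, the resulting matrix is triangular with unit diagonal. So we obtain a nonsingular selection of the same weight.

Conversely, consider a nonsingular selection and a layer $i$. Let $B$ be the set of vertices $v$ with $i\in L_v$ that cannot be reached from $r$ in layer $i$. The rows $B\times\{i\}$ are supported on the columns $B\times\{i\}$, and each has sum zero. They would be dependent if $B$ were nonempty, so $B$ is empty.

Each $v\neq r$ is thus reached by $|L_v|$ arc-disjoint paths. Hence every cut separating $r$ from $v$ contains at least $\rho(v)$ used edges, and the used edges form a feasible set.

For the second item, fix any vertex $r$. By Edmonds' theorem, a spanning subdigraph is $c$-arc-connected exactly when both it and its reverse contain $c$ arc-disjoint spanning $r$-arborescences. Use $2c$ layers, each containing every vertex. A used arc is placed in at most one of the first $c$ layers, and its reverse in at most one of the last $c$. The same two arguments apply.

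In both cases $s\le2^c$ and $d\le2c$, so Theorem 9 gives the claimed running time. ∎

## 4 Lower bounds

Both reductions start from graph coloring. As in [13], a constant base is excluded by letting the number of colors grow.

**Theorem 15** (Lampis [20]). *Assuming pw-SETH, for all $q\ge3$ and $\varepsilon>0$ there is no $(q-\varepsilon)^{\mathrm{pw}}n^{O(1)}$ time algorithm for $q$-Coloring on graphs given with a path decomposition of width $\mathrm{pw}$.*

Throughout this section, $Q$ is an instance of $q$-Coloring with a path decomposition of width $k$. We may assume that $Q$ has at least two edges and no isolated vertices.

### 4.1 Reduction for directed Steiner connectivity

*Proof of the first item of Theorem 4.* Start with the vertices of $Q$ and two new vertices $r_1,r_2$, and add the following.

- For each color $j$, add vertices $z_j^-,z_j^+$ and arcs $r_1z_j^-$, $r_2z_j^-$ and $z_j^-z_j^+$.
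- For each color $j$ and each $v\in V(Q)$, add an arc $z_j^+v$ of weight $1$.
- For each edge $e=uv$ of $Q$, add a terminal $t_e$ and arcs $ut_e$, $vt_e$, $t_er_1$ and $t_er_2$.

All other weights are zero. The resulting digraph has a path decomposition of width $k+2q+O(1)$. We claim that it has a solution of weight at most $|V(Q)|$ exactly when $Q$ is $q$-colorable.

Given a proper coloring $\varphi$, take all arcs of weight zero and the arcs $z_{\varphi(v)}^+v$. For $e=uv$ and any other terminal $t$, the paths
$$t\,r_1\,z^-_{\varphi(u)}\,z^+_{\varphi(u)}\,u\,t_e\qquad\text{and}\qquad t\,r_2\,z^-_{\varphi(v)}\,z^+_{\varphi(v)}\,v\,t_e$$
are internally disjoint.

Conversely, two arc-disjoint paths to $t_e$ must use both $u$ and $v$. So every vertex of $Q$ has an incoming arc in the solution, and the budget permits exactly one. This defines a coloring. If $u$ and $v$ both had color $j$, both paths would use the arc $z_j^-z_j^+$. Hence the coloring is proper.

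A $C^{\mathrm{pw}}n^{O(1)}$ time algorithm would thus solve $q$-Coloring in time $C^kn^{O(1)}$ for every fixed $q$. For $q>\max(C,2)$ this contradicts Theorem 15. ∎

### 4.2 Reduction for $c$-connected subgraphs

*Proof of the second item of Theorem 4.* Let $q=c-1$. Assign each edge of $Q$ to a bag containing it, and order the edges accordingly. Build an undirected graph as follows.

- Create a clique $K=\{a_1,\dots,a_{c+1}\}$ of terminals.
- For each edge $e$ and each proper coloring $\varphi:e\to[q]$ of its ends, create a vertex $z_{e,\varphi}$ of weight $1$, adjacent to all of $K$.
- For each edge $e$, create a terminal $t_e$ adjacent to $a_1,\dots,a_{c-1}$ and to all $z_{e,\varphi}$.
- For each vertex $v$ and each two edges $e<e'$ that are consecutive among the edges at $v$, create two terminals $b,b'$, called *counters*. A *link* from a vertex $z$ to a counter is a new vertex adjacent to $z$, to that counter, and to $a_1,\dots,a_{c-2}$. Give $z_{e,\varphi}$ exactly $\varphi(v)$ links to $b$ and $c-\varphi(v)$ links to $b'$. Give $z_{e',\varphi'}$ exactly $c-\varphi'(v)$ links to $b$ and $\varphi'(v)$ links to $b'$.

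All other weights are zero. We claim that there is a solution of weight at most $|E(Q)|$ exactly when $Q$ is $q$-colorable.

In a solution, every vertex has degree at least $c$. The terminals $t_e$ and the budget force exactly one vertex $z_{e,\varphi}$ to be present for each $e$. A link has degree $c$ in the whole graph, so it can be present only together with its vertex $z$. The degrees of $b$ and $b'$ now give
$$\varphi(v)+c-\varphi'(v)\ge c\qquad\text{and}\qquad c-\varphi(v)+\varphi'(v)\ge c .$$
Thus $\varphi(v)=\varphi'(v)$, and the selected colorings combine into a proper coloring of $Q$.

Conversely, given a proper coloring, take the subgraph induced by the terminals, the corresponding vertices $z_{e,\varphi}$, and their links. Let $H_0$ be its part without links and counters. This part is $c$-connected, since it arises from $K$ by repeatedly adding a vertex with at least $c$ neighbors. Delete a set $S$ with $|S|<c$.

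- If one of $a_1,\dots,a_{c-2}$ survives, all surviving links are adjacent to it. Each surviving counter has a surviving link, because it had $c$ links.
- Otherwise $S$ contains at most one further vertex. Every link and every counter lies on a path of the form $z$, link, counter, link, $z'$ with distinct $z,z'\in V(H_0)$. If it survives, it therefore still reaches $H_0-S$.

So the subgraph is $c$-connected.

Finally, create one bag for each edge $f$ of $Q$, in the chosen order. It contains $K$, the terminal $t_f$, all $z_{f,\varphi}$ with their links, and all counters whose edges satisfy $e\le f\le e'$. Such a counter belongs to a vertex in the bag assigned to $f$. Each such vertex contributes at most two counters, or at most four if it is an end of $f$. This gives a path decomposition of width $2k+O_q(1)$.

A $C^{\mathrm{pw}}n^{O(1)}$ time algorithm with $C^2<q$ would therefore contradict Theorem 15. ∎

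## 5 Conclusion

For every fixed $c$, the minimum $c$-connected spanning subgraph problem is single-exponential in the treewidth. This holds for vertex and edge connectivity, in graphs and digraphs, and with arbitrary weights. If only the terminals need to be well connected, undirected edge connectivity remains single-exponential. The directed problems do not, assuming pw-SETH.

We leave the following questions open.

- What is the best dependence on $c$? For $c$-Connected Subgraph we have only placed the optimal base between $\sqrt{c-1}$ and $2^{O(c^2)}$.
- Can Theorem 1 be derandomized? Its random choices serve only to keep one determinant nonzero.
- In an undirected graph, can a cheapest subgraph with $c$ internally disjoint paths between every two terminals be found in single-exponential time for $c\ge3$? Theorem 1 does not cover this, because it requires the non-terminals in the solution to be $c$-connected as well.

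## A Proof of Theorem 2

Consider a matrix instance with weights in $\{0,\dots,W\}$. Introduce an indeterminate $t$ and an indeterminate $\zeta_o$ for each option, and let
$$Z=\sum_\sigma t^{w(\sigma)}\det M_\sigma\prod_{o\in\sigma}\zeta_o .$$
Different selections give different monomials in the $\zeta_o$. Hence the coefficient of $t^j$ is a nonzero polynomial exactly when there is a nonsingular selection of weight $j$. This polynomial has degree $|V|+|E|$.

We substitute random field elements for the $\zeta_o$ and report the least exponent of $t$ with a nonzero coefficient. A field of polynomial size suffices for this substitution and the one in the supply matrices to succeed together with probability at least $2/3$. A failure can only increase the reported value.

Call a pair consisting of a vertex option and a color a *state*. Each vertex has at most $s4^d$ states. By Lemma 10,
$$
Z=[\tau^N]\sum_{\text{assignments of states}}\ \prod_{v\in V}f_v\prod_{e\in E}f_e .\tag{3}
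$$
Here $f_v=\zeta_ot^{w(o)}h_o(\alpha)$, where $o$ is the option in the state of $v$ and $\alpha$ is the coloring given by the states. The factor $f_e$ is the sum of $\zeta_ot^{w(o)}h_o(\alpha)$ over the options $o$ of $e$ that are allowed by the states of its ends. Each factor depends on the states of one vertex or of two adjacent vertices. All values are polynomials in $\tau$ and $t$ of size $(nW)^{O(1)}$.

**Polynomial space.** In an elimination forest, every edge joins a vertex to one of its ancestors. We evaluate (3) recursively. Given the states of the ancestors of $v$, loop over the states of $v$. For each state, multiply $f_v$, the factors of the edges from $v$ to its ancestors, and the recursively computed values of its children. Then add the results.

This takes time $(s4^d)^{\mathrm{td}}(nW)^{O(1)}$ and space $(nW)^{O(1)}$. The root-to-leaf paths of the forest are the bags of a tree decomposition. We may therefore enumerate the sets $R$ and use the instances from the proof of Theorem 1. This proves the first item.

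**Two-connected spanning subgraphs.** On a nice tree decomposition of width $k$, the sum (3) can be evaluated in time $(s4^d)^{k+1}(nW)^{O(1)}$. Keep one value for each assignment of states to the bag, sum at forget nodes, and multiply pointwise at joins. It remains to give instances with $s=1$ and $d=2$.

Assume $|V|\ge3$. Fix a vertex $r_1$, try each neighbor $r_2$, and require the edge $r_1r_2$ to be present. Use the network with $U=V\setminus\{r_1,r_2\}$ in which every arc from $r_i$ to $U$ has the source label $r_i$.

We claim that a spanning subgraph $H$ containing $r_1r_2$ is $2$-connected exactly when its network is $2$-supplied. If a nonempty $B\subseteq U$ has at most one neighbor outside $B$, then deleting the neighborhood of $B$ separates $B$ from $r_1$ or $r_2$. Conversely, suppose that $H-S$ is disconnected for some $|S|\le1$. The surviving vertices among $r_1,r_2$ lie in one component. Any other component is a subset of $U$ entered by at most one label.

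Lemma 6 now gives the required instance: $r_1$ and $r_2$ contribute identity blocks, and each present edge contributes the matrices $M_a$ of its arcs into $U$. Every vertex has $4^2=16$ states, which proves the second item. ∎
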